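\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof for Parameterized Nash Equilibrium in Sparse Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hermelin, Huang, Kratsch, and Wahlstr\"om showed that a Nash equilibrium with supports of size at most $k$ in an $\ell$-sparse bimatrix game can be found in $\ell^{O(k\ell)}\cdot n^{O(1)}$ time. We give a proof that consists of one scan through a list of strategies and one observation: deleting the unlisted strategies from an equilibrium either leaves a payoff unchanged or makes it zero. The same proof lowers the running time to $\ell^{O(k)}\cdot n^{O(1)}$ for payoffs of arbitrary sign.
\end{abstract}

\section{Introduction}

Finding a Nash equilibrium of a two-player game is PPAD-complete~\cite{CDT09}. The difficulty lies in choosing the supports, since the probabilities can then be obtained by linear programming. In a game with $n$ strategies per player, trying all supports of size at most $k$ takes $n^{O(k)}$ time. In general one should not expect much better, as follows from a reduction of Estivill-Castro and Parsa.

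\begin{theorem}[\cite{EP09}; see also~\cite{HHKW}]\label{thm:lower}
If equilibria with supports of size at most $k$ can be found in $n^{o(k)}$ time in all bimatrix games, then \textnormal{FPT=W[1]}.
\end{theorem}

A game is \emph{$\ell$-sparse} if no row or column of either payoff matrix has more than $\ell$ non-zero entries. Sparsity alone does not make the problem easy. It remains PPAD-hard for $10$-sparse games~\cite{CDT06}, and even for $3$-sparse games with payoffs in $\{0,1\}$~\cite{BFGS}. However, Hermelin, Huang, Kratsch, and Wahlstr\"om proved that it is fixed-parameter tractable in $k$ and $\ell$ together.

\begin{theorem}[\cite{HHKW}]\label{thm:old}
In an $\ell$-sparse bimatrix game, an equilibrium with supports of size at most $k$ can be found, if one exists, in $\ell^{O(k\ell)}\cdot n^{O(1)}$ time.
\end{theorem}

This theorem is our subject. (The same paper also treats unbalanced games and games of locally bounded treewidth, with the number of payoff values as a further parameter. We do not revisit those results.) The only proof we know of is the original one. It takes an equilibrium with minimal supports and extends the supports by their neighborhoods in a bipartite graph. Two connectivity lemmas, one for the case where both matrices vanish on the supports and one for the opposite case, show that the resulting subgraph has at most two components. A third lemma enumerates such subgraphs, and a second enumeration picks the supports inside each of them. For non-negative matrices, another connectivity lemma gives the better bound $\ell^{O(k)}\cdot n^{O(1)}$.

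We obtain the better bound for all matrices, with one short lemma and one enumeration.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $\ell$-sparse bimatrix game and an integer $k$, finds a Nash equilibrium with supports of size at most $k$, or correctly reports that there is none, in $\ell^{O(k)}\cdot n^{O(1)}$ time.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}. Every game is $n$-sparse, so by Theorem~\ref{thm:lower} the exponent $O(k)$ cannot be replaced by $o(k)$ unless FPT=W[1].

Instead of describing the structure of equilibria, we imagine that one equilibrium is hidden from us, and that we may ask whether a given strategy is in its support. After $O(k\ell^2)$ questions we have seen enough of the support to build an equilibrium, though possibly a different one. At most $2k$ of the answers are positive, so we can afford to try all sequences of answers. Minimality and connectivity are not needed, and the two cases of the original proof do not have to be distinguished.

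Two ideas are retained from~\cite{HHKW}: restricting an equilibrium to part of its support and rescaling, and the fact that equilibrium payoffs are non-negative when $n>k\ell$. Recording a search by its yes/no decisions is a classical device for counting and listing connected sets~\cite{Eden,FV12}. Branching on the few variables of a constraint to find a solution of small support is also familiar, for instance from the work of Marx~\cite{Marx} and Damaschke~\cite{Dam}. The proof itself relies only on the best-response characterization of equilibria and on polynomial-time linear programming.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sparse} proves Theorem~\ref{thm:main}. There, as in~\cite{HHKW}, constants in the base of the exponential are absorbed into powers of $\ell$, which presumes $\ell\geq 2$. The appendix checks that the bound also holds literally for $\ell=1$.

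\section{Preliminaries}\label{sec:prelim}

Let $(A,B)$ be an $\ell$-sparse game with $A,B\in\mathbb{Q}^{n\times n}$. We may assume $1\leq k,\ell\leq n$. As usual, the factor $n^{O(1)}$ includes a polynomial in the bit length of the payoffs. Let $V$ be the set of all $2n$ strategies, rows and columns, in some fixed order.

A \emph{profile} is a vector $z=(x,y)$ of non-negative weights on $V$ whose row part $x$ and column part $y$ are both non-zero. Its \emph{support} is the set of strategies of positive weight. The \emph{payoff} of a strategy $v$ against $z$ is
\[
u_v(z):=\begin{cases}(Ay)_v & \text{if $v$ is a row,}\\ (x^TB)_v & \text{if $v$ is a column.}\end{cases}
\]
We call $v$ a \emph{best response} to $z$ if no strategy of the same player has a larger payoff. A profile with $\sum_i x_i=\sum_j y_j=1$ is a \emph{Nash equilibrium} exactly when every strategy in its support is a best response to it~\cite[Chapter~3]{NRTV}.

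Call a set $T\subseteq V$ \emph{feasible} if there is a profile that vanishes outside $T$ and to which every member of $T$ is a best response. Multiplying $x$ or $y$ by a positive number does not change the best responses. Hence $T$ is feasible if and only if the linear system
\begin{gather*}
z\geq 0,\qquad \textstyle\sum_i x_i=\sum_j y_j=1,\qquad z_v=0\quad (v\notin T),\\
u_v(z)\geq u_w(z)\quad (v\in T,\ \text{$w$ a strategy of the same player as $v$})
\end{gather*}
has a solution. This can be tested in polynomial time, and any solution is a Nash equilibrium with support contained in $T$.

\begin{definition}
The \emph{scope} $D(v)$ of a row $v$ consists of $v$ and the columns $j$ with $A_{v,j}\neq 0$. The scope $D(v)$ of a column $v$ consists of $v$ and the rows $i$ with $B_{i,v}\neq 0$. Two distinct strategies are \emph{neighbors} if some scope contains both.
\end{definition}

The payoff $u_v(z)$ is a linear form in the weights on $D(v)$. By sparsity, a scope has at most $\ell+1$ elements, and a strategy lies in at most $\ell+1$ scopes. So each strategy has at most $\ell(\ell+1)$ neighbors.

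\section{Sparse Games}\label{sec:sparse}

We now prove Theorem~\ref{thm:main}. The lemma below says when a list $L$ of strategies contains enough of an equilibrium, and the algorithm grows a list until this is the case. Let $L_0$ consist of the first $\min\{n,k\ell\}$ strategies of each player.

\begin{lemma}\label{lem:cut}
Let $z$ be a Nash equilibrium whose support $S$ has at most $k$ strategies of each player. Let $L_0\subseteq L\subseteq V$ and $T:=S\cap L$. If $T$ contains a row and a column, and all neighbors of members of $T$ lie in $L$, then $T$ is feasible.
\end{lemma}

\begin{proof}
If $n\leq k\ell$, then $L=V$ and $T=S$ is feasible, so let $n>k\ell$. Obtain a profile $z'$ from $z$ by setting all weights outside $L$ to zero. Its support is $T$. By symmetry, it suffices to show that the rows in $T$ are best responses to $z'$.

Let $\alpha$ be the largest payoff of a row against $z$. The columns in $S$ contain at most $k\ell<n$ non-zero entries of $A$, so some row has payoff zero, and $\alpha\geq 0$. Now let $v$ be any row.
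\begin{itemize}
\item If $D(v)$ meets $T$, then $D(v)\subseteq L$, so $u_v(z')=u_v(z)\leq\alpha$.
\item Otherwise $z'$ vanishes on $D(v)$, so $u_v(z')=0\leq\alpha$.
\end{itemize}
A row $v\in T$ falls under the first case because $v\in D(v)$, and it attains $\alpha$ because $v\in S$. \qed
\end{proof}

The algorithm is as follows. Put $m:=2k(\ell+1)^2$. For every row $r$, every column $c$, and every set $P\subseteq\{1,\dots,m\}$ with $|P|\leq 2k$, perform these steps.
\begin{enumerate}
\item Write the elements of $L_0\cup\{r,c\}$, in the order of $V$, into a list $L$.
\item Scan $L$ from left to right until its end is reached. Whenever the current position belongs to $P$, \emph{select} the current entry and append to $L$, in the order of $V$, those of its neighbors that are not yet listed.
\item If the set $T$ of selected entries has at most $k$ strategies of each player and is feasible, output an equilibrium with support in $T$ and stop.
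\end{enumerate}
If nothing is output, report that no equilibrium with supports of size at most $k$ exists.

Each choice of $(r,c,P)$ takes polynomial time, and the number of choices is
\[
n^2\sum_{i=0}^{2k}\binom{m}{i}\;\leq\; n^2\Bigl(\frac{em}{2k}\Bigr)^{2k}\;=\;n^2e^{2k}(\ell+1)^{4k}.
\]
For $\ell\geq 2$ the running time is therefore $\ell^{O(k)}\cdot n^{O(1)}$.

Any equilibrium that is output has supports of the required size. Conversely, suppose that some equilibrium has a support $S$ with at most $k$ strategies of each player. Choose a row $r$ and a column $c$ in $S$, and imagine the scan that selects an entry exactly when it belongs to $S$. This scan makes at most $2k$ selections, so its list never has more than
\[
2k\ell+2+2k\cdot\ell(\ell+1)\;\leq\; m
\]
entries. The selected positions thus form one of the sets $P$ that the algorithm tries, and with this $P$ the algorithm performs the very same scan. At its end, $T=S\cap L$ contains $r$ and $c$, and all neighbors of members of $T$ have been listed. By Lemma~\ref{lem:cut} the set $T$ is feasible, so an equilibrium is output. This proves Theorem~\ref{thm:main}. \qed

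\begin{thebibliography}{99}

\bibitem{BFGS}
E.~Batziou, J.~Fearnley, A.~Ghosh, and R.~Savani.
The complexity of sparse win-lose bimatrix games.
arXiv:2602.18380, 2026.

\bibitem{CDT06}
X.~Chen, X.~Deng, and S.-H. Teng.
Sparse games are hard.
In \emph{Proc.\ WINE}, 2006.

\bibitem{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem{Dam}
P.~Damaschke.
Sparse solutions of sparse linear systems: Fixed-parameter tractability and an application of complex group testing.
\emph{Theoretical Computer Science}, 511, 2013.

\bibitem{Eden}
M.~Eden.
A two-dimensional growth process.
In \emph{Proc.\ Fourth Berkeley Symposium on Mathematical Statistics and Probability}, volume~4, 1961.

\bibitem{EP09}
V.~Estivill-Castro and M.~Parsa.
Computing Nash equilibria gets harder: New results show hardness even for parameterized complexity.
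In \emph{Proc.\ CATS}, 2009.

\bibitem{FV12}
F.~V. Fomin and Y.~Villanger.
Treewidth computation and extremal combinatorics.
\emph{Combinatorica}, 32(3), 2012.

\bibitem{HHKW}
D.~Hermelin, C.-C. Huang, S.~Kratsch, and M.~Wahlstr\"om.
Parameterized two-player Nash equilibrium.
arXiv:1006.2063, 2010 (the version referred to here). Also in \emph{Proc.\ WG}, LNCS 6986, pages 215--226, 2011.

\bibitem{Marx}
D.~Marx.
Parameterized complexity of constraint satisfaction problems.
\emph{Computational Complexity}, 14(2), 2005.

\bibitem{NRTV}
N.~Nisan, T.~Roughgarden, \'E.~Tardos, and V.~V. Vazirani, editors.
\emph{Algorithmic Game Theory}.
Cambridge University Press, 2007.

\end{thebibliography}

\appendix

\section{The Case $\ell=1$}

For $\ell=1$ the algorithm of Section~\ref{sec:sparse} is still correct and, like that of~\cite{HHKW}, takes $2^{O(k)}\cdot n^{O(1)}$ time. Read literally, Theorems~\ref{thm:old} and~\ref{thm:main} promise polynomial time in this case. This can be achieved as follows.

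The neighbor relation now defines a graph of maximum degree at most two, which has $O(n^2)$ connected vertex sets. Take as candidates $V$ and all unions of at most two connected sets. Discard those with more than $k$ strategies of either player, and test the rest for feasibility. We claim that some test succeeds if there is an equilibrium $(x,y)$ whose support $S$ has at most $k$ strategies of each player.

Suppose that both equilibrium payoffs are non-negative. Choose a row and a column in $S$, and let $T$ be the union of their components in the graph induced on $S$. Let $L$ consist of $T$ and its neighbors, so that $T=S\cap L$. The two cases in the proof of Lemma~\ref{lem:cut} apply unchanged, since $\alpha\geq 0$ now holds by assumption. Hence $T$ is feasible.

Otherwise, say the row player's payoff is negative. Then the only non-zero entry in each row $i$ of $A$ is negative and lies in a column $\pi(i)\in S$. By sparsity $\pi$ is a bijection. So $S$ contains every column, which means that $n\leq k$ and that every column is a best response. Put $y'_{\pi(i)}:=1/|A_{i,\pi(i)}|$. Against $(x,y')$ every row has payoff $-1$, and the payoffs of the columns are unchanged. Hence $V$ is feasible. \qed

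\end{document}
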